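\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Exact lifetime of $p$-Laplacian transition layers]{Exact lifetime and law of motion of transition layers for $p$-Laplacian diffusion with bistable reaction terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$p$-Laplacian; transition layers; metastability; law of motion; comparison principle}
\subjclass[2020]{35K92, 35K57, 35B25, 35B36, 35B40}

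\begin{abstract}
We determine the long time behavior, as $\e\to0$, of layered solutions to
\[
u_t=\e^p(|u_x|^{p-2}u_x)_x-F'(u),\qquad F(u)=\frac1{2n}|1-u^2|^n,
\]
on an interval with Neumann boundary conditions, for all real $p,n>1$. The initial data need not be well prepared. In the critical case $n=p$ we derive the law of motion of the layers and an asymptotic equivalent of their lifetime, with the exact exponent and prefactor. In the degenerate case $n>p$ the layers follow an explicit system of differential equations on the time scale $\e^{-1-np/(n-p)}$, through all collisions. In the subcritical case $n<p$ the pattern persists for all times. For data converging in $L^1$ a bounded energy suffices, and in the critical case no unbounded growth of the energy can be allowed. The proofs rest on subsolutions constructed in the phase plane.
\end{abstract}

\maketitle

\section{Introduction}

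Solutions of the one-dimensional \emph{Allen--Cahn equation} $u_t=\e^2u_{xx}+u-u^3$, with $0<\e\ll1$, rapidly split into regions where $u\approx\pm1$, separated by layers of width $O(\e)$. The layers attract each other very weakly, and the pattern survives for an exponentially long time before the closest pair collides. This behavior is called \emph{metastability}. Carr and Pego \cite{CP} and Fusco and Hale \cite{FH} derived the differential equations for the positions of the layers, and Chen \cite{Ch04} followed general initial data through generation, motion and annihilation. The energy method of Bronsard and Kohn \cite{BK}, refined by Grant \cite{Gr}, gives only a lower bound for the lifetime, but it extends to many other equations.

This paper concerns the problem
\begin{equation}\label{eq:model}
\begin{cases}
u_t=\e^p(|u_x|^{p-2}u_x)_x-F'(u), & x\in(a,b),\ t>0,\\
u_x(a,t)=u_x(b,t)=0,\quad u(\cdot,0)=u_0^\e,
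\end{cases}
\qquad F(u)=\frac{|1-u^2|^n}{2n},
\end{equation}
with $p,n>1$. We denote its solution by $u^\e$ and set $q=p/(p-1)$. The energy, and the energy of one transition, are
\[
E_\e[u]=\int_a^b\Big[\frac{\e^{p-1}|u_x|^p}p+\frac{F(u)}\e\Big]dx,\qquad c_p=\int_{-1}^1(qF(s))^{1/q}ds .
\]
Let $v:[a,b]\to\{-1,1\}$ be a step function with jumps at $a<h_1<\dots<h_N<b$. Its \emph{gaps} are
\[
d_0=2(h_1-a),\qquad d_j=h_{j+1}-h_j\quad(1\le j<N),\qquad d_N=2(b-h_N).
\]
We write $d=\min_jd_j$, and call $v$ \emph{equidistant} if all its gaps are equal. Put
\[
C_*=\Big(\frac q{2n}\Big)^{1/p},\qquad \mu=pC_*\ \text{ if } n=p,\qquad \beta=\frac{np}{n-p}\ \text{ if } n>p .
\]

Folino, Plaza and Strani \cite{FPS} studied \eqref{eq:model} by the energy method. Their main result \cite[Theorem 3.5]{FPS} reads as follows in our notation. Let $n=p$ and $0<\kappa<\mu d/\sqrt2$. If $u_0^\e\to v$ in $L^1$ and $E_\e[u_0^\e]\le Nc_p+Ce^{-\kappa/\e}$, then $u^\e$ stays $L^1$-close to $v$ for times of order $e^{\kappa/\e}$. For $n>p$ and similarly prepared data, they obtain times $\e^{-k}$ with $k<\beta-1$ \cite[Theorem 4.3]{FPS}. The method has since been carried over to Cahn--Hilliard and time-fractional versions of \eqref{eq:model} \cite{FLS,CFL}. As far as we know, for $p\ne2$ neither an upper bound for the lifetime nor a law of motion has been proved.

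We show that the layers obey
\begin{equation}\label{eq:law}
m\,\dot h_j=\e\big[\cP(d_j/\e)-\cP(d_{j-1}/\e)\big],\qquad m=C_*\,\mathrm B\Big(\frac12,1+\frac np\Big),
\end{equation}
where, with $\mathrm B$ the beta function and $\psi$ the digamma function,
\begin{equation}\label{eq:P}
\cP(\ell)=
\begin{cases}
0, & n<p,\\[1mm]
Ke^{-\mu\ell},\quad K=\dfrac{4^p}{2p}\,e^{\psi(1)-\psi(1/q)}, & n=p,\\[3mm]
K\max\{\ell,1\}^{-\beta},\quad K=\dfrac1{2n}\Big(\dfrac{\mathrm B(1/\beta,1/q)}{nC_*}\Big)^{\beta}, & n>p.
\end{cases}
\end{equation}
The results hold for all data of bounded energy that converge to $v$ in $L^1$. They also hold for any fixed continuous datum with finitely many zeros, whose energy is at least of order $1/\e$. There are three regimes.
\begin{itemize}
\item[(a)] If $n<p$, the solution stays close to $v$ for all times (Theorem \ref{thm:sub}).
\item[(b)] If $n=p$, the solution stays close to $v$ up to time $e^{\kappa/\e}$ for every $\kappa<\mu d$. Unless $v$ is equidistant, \eqref{eq:law} gives the positions of the layers with error $o(\e)$, and the lifetime is asymptotic to the first collision time of \eqref{eq:law} (Theorem \ref{thm:main}). In particular, let $u_0\in C^2$ be a fixed datum with $|u_0|<1$, simple interior zeros $h_j$ and a unique smallest gap. Then the lifetime is
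\begin{equation}\label{eq:life}
(1+o(1))\,\tau_p\,e^{\mu d/\e},\qquad \tau_p=\frac{4^{1-p}}3\,e^{\psi(1/q)-\psi(1)} .
\end{equation}
\item[(c)] If $n>p$, the solution converges on the time scale $\e^{-\beta-1}$ to the motion \eqref{eq:law}, continued through all collisions (Theorem \ref{thm:deg}).
\end{itemize}
Thus the exponential rate of \cite{FPS} is multiplied by $\sqrt2$, the algebraic exponent increases by $2$, and both new values are exact. We also show that in case (b) the energy hypothesis cannot be weakened: if the energy may diverge, however slowly, then $L^1$ convergence of the data does not give persistence up to $e^{\kappa/\e}$ for any $\kappa>0$ (Proposition \ref{prop:cantor}).

For $p=n=2$, \eqref{eq:law} is the classical law of \cite{CP,FH,Ch04}, and $\tau_2=1/48$. For $p=2$ and even integers $n\ge4$, the analogue of (c) on the real line, for data of bounded energy, is due to Bethuel and Smets \cite{BS}. Their exponent is $\beta-1$ because their time variable is $\e^2t$. In case (a), continua of layered equilibria are known \cite{DR,FPS}, and \cite{FPS} asks about their dynamical stability; Theorem \ref{thm:sub} gives stability of the pattern in the limit $\e\to0$.

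For $p\neq2$ the linearization at a layer is degenerate or singular, and we do not use it. We construct subsolutions by prescribing the first integral $F(u)-|\e u_x|^p/q$ as a function of the level $u$. This quantity acts as the force on a layer, as in \cite{CP,BS}. Barriers made of translated fronts with a decaying correction go back to Fife and McLeod \cite{FM}, and the use of the reaction flow to generate layers follows Chen \cite{Ch92}. The energy serves to select times at which $u_t$ is small.

The paper is organized as follows. Section \ref{sec:bar} constructs the barriers. Section \ref{sec:gen} treats the initial data and the subcritical case. Sections \ref{sec:crit} and \ref{sec:deg} are devoted to the critical and the degenerate case.

\section{Stationary solutions and barriers on the real line}\label{sec:bar}

Set $L=(b-a)/\e$ and $u(x,t)=u^\e(a+\e x,t)$. Extended by even reflection, $u$ is a $2L$-periodic solution of
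\begin{equation}\label{eq:u}
u_t=\phi(u_x)_x+f(u),\qquad \phi(s)=|s|^{p-2}s,\quad f=-F'.
\end{equation}
We work in this stretched variable, except that norms of $u^\e-v$ refer to $(a,b)$. Constants $c,C>0$ do not depend on $\e$, and terms $o(1)$ are uniform in $x$ and on the time interval under consideration. Since $f$ is odd, every lower bound below yields an upper bound when applied to $-u$.

\subsection{Solutions and comparison}
The function $f(s)-s$ is nonincreasing, so \eqref{eq:u} is a Lipschitz perturbation of a subdifferential flow in $L^2$. By \cite[Chapter III]{Br}, each bounded datum has a unique solution $u\in C([0,\infty);L^2)$, and the $L^2$ distance of two solutions grows at most by the factor $e^t$. For $t>0$ the energy is finite and has derivative $-\|u_t\|_{L^2(0,L)}^2$. For a.e.\ $t$ we have $\phi(u_x)\in H^1_{\rm loc}$, and \eqref{eq:u} holds a.e.

A \emph{subsolution} is a locally Lipschitz function with $w_t\le\phi(w_x)_x+f(w)$ in distributions. This property is local and is preserved by taking the maximum of two functions. Let $w$ be a subsolution or a solution, on a period or on a bounded interval, for $t\ge t_0$. Then, for $\nu\geq0$,
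\begin{equation}\label{eq:comp}
w\le u+\nu\ \text{ on the parabolic boundary}\quad\Longrightarrow\quad w\le u+\nu e^{t-t_0},
\end{equation}
as one sees by testing with $(w-u-\nu e^{t-t_0})_+$. In particular $|u|\le\max\{1,\|u_0^\e\|_\infty\}$, and the bounds $u\ge\pm1-\nu$, $0\le\nu\le1$, are preserved in time. For uniformly bounded data, testing \eqref{eq:u} with $u$ on $(0,1)$ shows that the energy at time $1$ is $O(L)$. Hence
\begin{equation}\label{eq:diss}
\int_1^\infty\|u_t\|^2_{L^2(0,L)}\,dt\le CL .
\end{equation}

\subsection{Stationary arcs}
Let $g=(qF)^{1/p}$, so that $\int_{-1}^1g=m$. The standing wave $\Phi:\R\to[-1,1]$ solves $\Phi'=g(\Phi)$, $\Phi(0)=0$. For small $P>0$ let $s_P\in(0,1)$ satisfy $F(s_P)=P$, and define
\[
Y(P,\gamma)=\int_0^{s_P}\big[q(F(s)-\gamma P)\big]^{-1/p}ds,\qquad -2\le\gamma\le1 .
\]
Thus $2Y(P,1)$ is the distance between consecutive zeros of the periodic stationary solution with amplitude $s_P$. The next lemma explains \eqref{eq:P}. Note that $\cP$ is nonincreasing and $|\cP'|\le C\cP$.

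\begin{lem}\label{lem:length}
If $n<p$, then $Y(P,1)$ is bounded as $P\to0$. If $n\ge p$, there is a continuous, positive, nonincreasing function $k$ with $k(1)=1$ such that
\[
\cP(2Y(P,\gamma))/P\to k(\gamma)\quad\text{as }P\to0,\quad\text{uniformly in }\gamma .
\]
The same holds if $Y$ is multiplied by $1+O(P^{1/n})$.
\end{lem}

\begin{proof}
Put $\omega=(2nP)^{1/n}$. The substitution $1-s^2=\omega z$ gives
\[
2Y(P,\gamma)=\frac{\omega^{1-n/p}}{C_*}\int_1^{1/\omega}\frac{dz}{(z^n-\gamma)^{1/p}\sqrt{1-\omega z}} .
\]
If $n<p$, the integral is $O(\omega^{n/p-1})$. If $n>p$, it converges to $I(\gamma)=\int_1^\infty(z^n-\gamma)^{-1/p}dz$. Since $I(1)=\mathrm B(1/\beta,1/q)/n$, the claim holds with $k=(I(1)/I)^\beta$. If $n=p$, the integral equals $\log(4/\omega)+J(\gamma)+o(1)$, where
\[
J(\gamma)=\int_1^\infty\Big[(z^p-\gamma)^{-1/p}-\frac1z\Big]dz,\qquad pJ(1)=\int_0^1\frac{(1-t)^{-1/p}-1}t\,dt=\psi(1)-\psi(1/q).
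\]
The claim then holds with $k=e^{p(J(1)-J)}$. The convergence is uniform because the functions are monotone in $\gamma$ and $k$ is continuous. The last assertion is clear for $n>p$, and for $n=p$ it follows from $P^{1/n}Y\to0$.
\end{proof}

\subsection{Perturbed standing waves}
Fix $\Lambda\ge2$ and set $\alpha=1-\frac1{2n}$. In this subsection constants depend on $p,n,\Lambda$, and $\eta>0$ is small in terms of them. Choose $\rho>0$ so small that $F$ is convex on $[1-\rho,1]$ and that there is a smooth nondecreasing $\Gamma$ with
\[
\Gamma=0\text{ on }(-\infty,-1+\rho],\qquad\Gamma=1\text{ on }[1-\rho,\infty),\qquad|m\Gamma'-g|\le\frac m{12\Lambda}\text{ on }[-1,1].
\]
Given parameters with $|P_\pm|\le\Lambda\eta$ and $P_+\ge\eta$, define
\[
\chi=\frac{P_+-P_-+2\eta}m,\qquad W(s)=F(s)-P_-+\eta(1+s)-m\chi\,\Gamma(s).
\]
On $[1-\rho,1]$ the function $W=F-P_+-\eta(1-s)$ is convex and changes sign. It has a single zero $s_+$ there, which depends only on $P_+$ and $\eta$ and satisfies $c\eta^{1/n}\le1-s_+\le C\eta^{1/n}$. Put $s_-=-1-\eta^{1/n}$. Let $U(y)$ solve
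\[
U'=(qW(U))^{1/p},\qquad U(0)=0,
\]
as long as $W(U)>0$ and $U>s_-$. Extend $U$ by $s_+$ to the right and by $s_-$ to the left. If $W$ has a zero in $(s_-,0)$, this creates a jump, which we have to keep hidden.

To this end let $\theta=1/(2k(-2)+2)$ if $n\ge p$, and $\theta=1/2$ otherwise. We distinguish two types of profile.
\begin{itemize}
\item \emph{Type I}: $P_-\le-\theta\eta$. Then $W>0$ on $[s_-,s_+)$ and $U$ is continuous. We set $s_*=-2$.
\item \emph{Type II}: $P_->-\theta\eta$. We set $P=\max\{P_-,\theta\eta\}$ and $s_*=-s_P$. Then $W>0$ on $[s_*,s_+)$, so a jump can occur only below the level $s_*$.
\end{itemize}

\begin{lem}\label{lem:profile}
For small $\eta$ the following hold.
\begin{itemize}
\item[(i)] If $P_+\ge\cP(\ell)+\eta$ (and $\ell\ge C$ when $n<p$), then $U=s_+$ near $\ell/2$. If $P_-\le\cP(\ell)-\eta$, then $U(-\ell/2)>s_*$.
\item[(ii)] Let $P_\pm,\eta,\xi$ be Lipschitz functions of $t$ with $|\dot P_\pm|+|\dot\eta|\le\Lambda\eta^{1+\alpha}$ and $\dot\xi\ge\chi$. Then $U(x-\xi(t))$ is a subsolution near every point where its value exceeds $s_*$.
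\item[(iii)] $U\to\Phi$ uniformly as $\eta\to0$. If $P_-=-\eta$ and $\delta\ge C\eta$, then $\inf_y[\Phi(y)-U(y-\delta)]>0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) On $[1-\rho,s_+]$ we have $W=F-F(s_+)-\eta(s_+-s)$, and convexity gives $F-F(s_+)\ge c\eta^{1-1/n}(s_+-s)$. Hence $W=(1+O(\eta^{1/n}))(F-F(s_+))$ on $[0,s_+]$. So $U$ reaches $s_+$ at $Y_+=(1+O(\eta^{1/n}))Y(F(s_+),1)$, where $F(s_+)=(1+o(1))P_+$. For $n<p$ this is bounded. For $n\ge p$, Lemma \ref{lem:length} gives $\cP(2Y_+)=(1+o(1))P_+>P_+-\eta\ge\cP(\ell)$, and so $2Y_+<\ell$.

The second claim is trivial for type I, which is the only possibility if $n<p$. For type II, put $\gamma=(P_--\eta(1+s_*))/P\in[-2,1]$. The same argument gives $W=(1+O(\eta^{1/n}))(F-\gamma P)$ on $[s_*,0]$. So $U(-Y_*)=s_*$ with $\cP(2Y_*)=(k(\gamma)+o(1))P$. If $P_-\ge\theta\eta$, then $\gamma\to1$ and $\cP(2Y_*)<P_-+\eta$. Otherwise $\cP(2Y_*)<\eta/2\le P_-+\eta$, by the choice of $\theta$. In both cases $\cP(2Y_*)<\cP(\ell)$, so $\ell<2Y_*$.

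(ii) Where $U$ is not constant, differentiation of $y=\int_0^U(qW)^{-1/p}ds$ at fixed $y$ gives
\[
|U_t|\le C\eta^{1+\alpha}\,\mathcal I,\qquad\mathcal I=W(U)^{1/p}\Big|\int_0^UW^{-1-1/p}\,ds\Big| .
\]
We claim that $\mathcal I\le C\eta^{1/n-1}$ when $U>s_*$. The range $|s|\le1-\rho$ contributes $O(1)$. Consider next the ranges $[1-\rho,s_+)$ and, for type II, $[s_*,-1+\rho]$. There $W$ decreases with $|s|$ and $|W'|\ge c\eta^{1-1/n}$. Inserting the factor $|W'|/(c\eta^{1-1/n})$ and integrating bounds the integral by $C\eta^{1/n-1}W(U)^{-1/p}$. For type I the same applies on $[-s_\eta,-1+\rho]$. The remaining interval $[s_-,-s_\eta]$ has length $O(\eta^{1/n})$, and on it $c\eta\le W\le C\eta$. This proves the claim. For type I we needed only $P_-\le-\theta\eta/2$, so the estimate persists at nearby times. Thus $U_t=O(\eta^{1+1/(2n)})$. Similarly $\dot s_\pm=O(\eta^{1+1/(2n)})$, and $w=U(x-\xi(t))$ is locally Lipschitz in the region considered.

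Where $U$ is not constant, $\phi(U')'=W'(U)$ and $|U'-g(U)|\le C\eta^{1/p}$. Since $|\chi|\le3\Lambda\eta/m$,
\[
w_t-\phi(w_x)_x-f(w)=U_t-\dot\xi U'+m\chi\Gamma'(U)-\eta\le U_t+\chi\big(m\Gamma'(U)-U'\big)-\eta<0 .
\]
On the constant parts, $\dot s_\pm\le c\eta^{1-1/n}\le f(s_\pm)$. Finally, $\phi(U')$ is continuous where $U$ reaches $s_+$ and jumps upwards where $U$ leaves $s_-$. So $w$ is a subsolution.

(iii) The inverse functions converge locally uniformly in $(-1,1)$, and $U$ is monotone with values in $[s_-,1]$. This gives the first claim. If $P_-=-\eta$, then $W\ge F$ on $[-1,-1+\rho]$, $W\le F$ on $[1-\rho,s_+]$, and $W=F+O(\eta)$ in between. Therefore $\int_0^s(qW)^{-1/p}\ge\int_0^s1/g-C\eta$ for $-1<s\le s_+$. It follows that $U(y-\delta)<\Phi(y)$ for every $y$. The inequality is also strict at $y=\pm\infty$, because $s_+<1$ and $s_-<-1$.
\end{proof}

\subsection{Barriers with several layers}
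A \emph{configuration} is a sequence $\xi=(\xi_j)_{j\in\mathbb Z}$ with $\xi_{j+2N'}=\xi_j+2L$ for some $N'\ge1$. Its gaps are $\ell_j=\xi_{j+1}-\xi_j$, and we call a gap even or odd according to its index. Set $\sigma_j=(-1)^j$ and
\[
\Phi[\xi](x)=\max_{j\text{ even}}\Phi\big(\min\{x-\xi_j,\ \xi_{j+1}-x\}\big).
\]
If all gaps are positive, this is $\sigma_j\Phi(\operatorname{dist}(x,\xi))$ on the $j$-th gap. The jumps of a step function $v$ and their reflections form a configuration with gaps $d_j/\e$. We index it so that $v=1$ on the even gaps, and we write $\Phi[h]$ for the corresponding profile, in either variable. If there are no jumps, $\Phi[h]$ means the constant $v$.

\begin{prop}\label{prop:barrier}
Fix $\Lambda\ge2$. For each $\e$ let a configuration $\xi(t)$, numbers $P_j(t)=P_{j+2N'}(t)$ and $\eta(t)>0$ be Lipschitz on an interval $[0,T]$, which may depend on $\e$. Assume that $\eta\to0$ and that the even gaps tend to $+\infty$, uniformly in $t$. Assume also that $\ell_j\ge-\frac14\ell_{j\pm1}$ for odd $j$, and that for all $j$
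\begin{equation}\label{eq:cond}
\begin{gathered}
|P_j|\le\Lambda\eta,\qquad|\dot P_j|+|\dot\eta|\le\Lambda\eta^2,\\
\sigma_j\big(P_j-\cP(\ell_j)\big)\ge2\eta,\qquad\sigma_j\big(m\dot\xi_j-P_j+P_{j-1}\big)\ge2\eta .
\end{gathered}
\end{equation}
If $u(0)\ge\Phi[\xi(0)]-o(1)$, then $u(t)\ge\Phi[\xi(t)]-o(1)$ on $[0,T]$. Moreover, $u\ge1-C(\eta+1/t)^{1/n}$ at the midpoints of the even gaps.
\end{prop}

\begin{proof}
Let $\delta>0$ be small, and let $\zeta$ solve $\dot\zeta=-\zeta^{1+\alpha}$, $\zeta(0)=\zeta_0$. Then $\zeta\le C/t$ and $\int_0^\infty\zeta=2n\zeta_0^{1/(2n)}$. Take $\zeta_0\le\delta$ so small that $\frac4m\int_0^\infty\zeta\le\delta$ and that Lemma \ref{lem:profile} applies with this $\delta$ whenever $\eta\le2\zeta_0$. Put
\[
\tilde\eta=\eta+\zeta,\qquad\tilde P_j=P_j+\sigma_j\zeta,\qquad\tilde\xi_j=\xi_j+\sigma_j\Big(\delta+\frac4m\int_0^t\zeta\Big).
\]
The gaps change by at most $4\delta$, so $\cP(\tilde\ell_j)=e^{O(\delta)}\cP(\ell_j)$. For even $j$ this gives $\cP(\tilde\ell_j)\le\cP(\ell_j)+\eta$. For odd $j$ it gives $\cP(\tilde\ell_j)\ge e^{-C\delta}(P_j+2\eta)_+\ge P_j+\eta$. Hence
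\begin{gather*}
|\tilde P_j|\le\Lambda\tilde\eta,\qquad|\dot{\tilde P}_j|+|\dot{\tilde\eta}|\le\Lambda\tilde\eta^{1+\alpha},\\
\sigma_j\big(\tilde P_j-\cP(\tilde\ell_j)\big)\ge\tilde\eta,\qquad\sigma_j\big(m\dot{\tilde\xi}_j-\tilde P_j+\tilde P_{j-1}\big)\ge2\tilde\eta .
\end{gather*}
For odd $j$, define between the midpoints of the gaps $j-1$ and $j+1$
\[
w=\max\big\{U_j(\tilde\xi_j-x),\ U_{j+1}(x-\tilde\xi_{j+1})\big\}.
\]
Here $U_j$ and $U_{j+1}$ have the parameters $\tilde\eta$ and $P_-=\tilde P_j$, with $P_+=\tilde P_{j-1}$ and $P_+=\tilde P_{j+1}$ respectively.

Near each midpoint one of the two profiles is negative and the other equals $s_+$, by Lemma \ref{lem:profile}(i). This value is the same on both sides of the midpoint, so the pieces fit together. The two arguments in the definition of $w$ add up to $-\tilde\ell_j$. Therefore $w>s_*$ everywhere, again by Lemma \ref{lem:profile}(i); note that $U_j$ and $U_{j+1}$ have the same $s_*$. A profile whose value at some point is at most $s_*$ thus plays no role near that point. By Lemma \ref{lem:profile}(ii), $w$ is a subsolution.

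At $t=0$ all the profiles converge uniformly, as $\e\to0$, to the one with parameters $\eta=P_+=-P_-=\zeta_0$. By Lemma \ref{lem:profile}(iii), $w(0)\le\Phi[\xi(0)]-c\le u(0)$ for small $\e$. Hence $u\ge w$ on $[0,T]$. The bound at the midpoints follows from $1-s_+\le C\tilde\eta^{1/n}$. Finally, Lemma \ref{lem:profile}(iii) shows that $w\ge\Phi[\xi(t)]$ up to an error which tends to zero with $\delta$.
\end{proof}

We use Proposition \ref{prop:barrier} in three ways: to keep layers in place, to follow \eqref{eq:law}, and to close a gap. For $n\ge p$ set
\[
\cT(\ell)=\frac m2\int_0^\ell\frac{ds}{\cP(s)} .
\]

\begin{cor}\label{cor:uses}
Let $\xi$ be a configuration with positive gaps, whose even gaps tend to infinity, and let $u(0)\ge\Phi[\xi]-o(1)$.
\begin{itemize}
\item[(i)] Let $\Pi=\max_{j\text{ even}}\cP(\ell_j)$. If $T\Pi\to0$, then $u\ge\Phi[\xi]-o(1)$ on $[0,T]$, and $u\ge1-C(\Pi+1/t)^{1/n}$ at the midpoints of the even gaps.
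\item[(ii)] Let $n\geq p$, let $\eta\to0$ be constant in time, and let $\xi(t)$ solve
\begin{equation}\label{eq:pert}
m\dot\xi_j=\cP(\ell_j)-\cP(\ell_{j-1})+6\sigma_j\eta,\qquad\xi(0)=\xi,
\end{equation}
with $\cP(\ell_j)\le C\eta$ on $[0,T]$ for all $j$. Then $u(t)\ge\Phi[\xi(t)]-o(1)$ on $[0,T]$.
\item[(iii)] Let $n\ge p$ and fix $\delta\in(0,1/56]$. Let $S$ be a periodic set of odd gaps with common length $\ell\to\infty$, and assume $\cP(\ell_j-16\delta\ell)\le\delta\cP(\ell)$ for even $j$. Put $\xi^\delta_j=\xi_j+8\delta\ell\sigma_j$, and let $\hat\xi$ be $\xi^\delta$ with the ends of the gaps in $S$ deleted. There is a time $T\le(1+8\delta+o(1))\cT(\ell)$, depending only on $\ell$ and $\delta$, such that
\[
u\ge\Phi[\xi^\delta]-o(1)\ \text{ on }[0,T],\qquad u(T)\ge\Phi[\hat\xi]-o(1).
\]
If no point remains in $\hat\xi$, then $\Phi[\hat\xi]$ means $1$.
\end{itemize}
\end{cor}

\begin{proof}
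(i) Take $\eta=\Pi+\e/(1+T)$, $P_j=3\eta$ for even $j$, $P_j=-2\eta$ for odd $j$, and $m\dot\xi_j=7\sigma_j\eta$. Then \eqref{eq:cond} holds, and the displacement is $O(\eta T)=o(1)$.

(ii) Take $P_j=\cP(\ell_j)+2\sigma_j\eta$. Then $|\dot P_j|\le C\cP(\ell_j)|\dot\ell_j|\le C\eta^2$, and \eqref{eq:cond} holds.

(iii) Let $\lambda$ solve $m\dot\lambda=-2(1-7\delta)\cP(\max\{\lambda,\sqrt\ell\})$, $\lambda(0)=\ell$, and let $T$ be the time at which $\lambda=-\sqrt\ell$. Since $\sqrt\ell/\cP(\sqrt\ell)=o(\cT(\ell))$, the time $T$ obeys the stated bound. Put $\eta=\delta\cP(\max\{\lambda,\sqrt\ell\})$. Take $P_j=\eta/\delta-2\eta$ on $S$, and $P_j$ as in (i) on the other gaps. Move the layers so that the last condition in \eqref{eq:cond} is an equality.

Then the gaps in $S$ have length $\lambda(t)$. The other layers satisfy $m\dot\xi_j=7\sigma_j\eta$ and move by at most $8\delta\ell$. So the even gaps remain longer than $\ell$ and satisfy $\cP(\ell_j(t))\le\delta\cP(\ell)\le\eta$. Also $|\dot\eta|\le C\eta^2/\delta$. Thus Proposition \ref{prop:barrier} applies. At time $T$ the even gaps on the two sides of a gap in $S$ overlap by $\sqrt\ell$. Between their midpoints we therefore have $\Phi[\xi(T)]\ge\Phi(\sqrt\ell/2)\to1$.
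\end{proof}

\section{Generation of layers and the subcritical case $n<p$}\label{sec:gen}

We now specify the initial data. In this section $v$ may be constant.

\begin{defn}\label{def:adm}
The data $u_0^\e$ are \emph{admissible for $v$} if they are bounded in $L^\infty$ and the following holds. For every sequence $\e\to0$ there are a subsequence and a finite set $Z\subset[a,b]$ such that
\[
\liminf_{\e\to0}\ \operatorname*{ess\,inf}_{\mathcal K}\,vu_0^\e>0\qquad\text{for every compact }\mathcal K\subset[a,b]\setminus Z .
\]
We put $t_*=0$ if $u_0^\e\to v$ in $L^1$, and $t_*=|\log\e|$ otherwise.
\end{defn}

It is enough to prove our convergence statements along such subsequences. We therefore fix $Z$, and assume that it is nonempty and contains the jumps of $v$.

\begin{lem}\label{lem:adm}
The data are admissible for $v$ in each of the following cases.
\begin{itemize}
\item[(i)] $u_0^\e\to v$ in $L^1$ and $\sup_\e E_\e[u_0^\e]<\infty$.
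\item[(ii)] $u_0^\e=u_0$ is continuous with finitely many zeros, and $v=\operatorname{sign}u_0$ a.e.
\end{itemize}
\end{lem}

\begin{proof}
Case (ii) is immediate. In case (i), let $H(s)=\int_0^sg^{p-1}$, so that $c_p=2H(1)$. By Young's inequality the energy density dominates $|H(u)_x|$. Hence the data are bounded, and along a subsequence the measures $|H(u_0^\e)_x|\,dx$ converge weakly to a finite measure. Let $Z$ consist of the jumps of $v$ and of the atoms of mass at least $H(1)-H(1/2)$. Every other point has a closed neighborhood of smaller mass on which $v$ is constant. This neighborhood contains points at which $u_0^\e\to v$, so $vu_0^\e\ge1/2$ on it for small $\e$.
\end{proof}

\begin{lem}\label{lem:gen}
For admissible data there are $t_1\to\infty$ with $t_1\le\frac12|\log\e|$, and $r_\e\to0$ with $r_\e/\e\to\infty$, such that
\[
|u^\e(t_1)|\le1+o(1)\ \text{ on }[a,b],\qquad vu^\e(x,t_1)\ge1-o(1)\ \text{ if }\operatorname{dist}(x,Z)\ge r_\e .
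\]
If $u_0^\e\to v$ in $L^1$, then also $\sup_{t\le t_1}\|u^\e(t)-v\|_{L^1}\to0$.
\end{lem}

\begin{proof}
Let $M\ge1$ bound the data. The first bound follows by comparison with the solution of $\dot y=f(y)$, $y(0)=M$. Now let $c_0,\nu\in(0,1)$. If $\nu'>0$ is small, the solution of $\dot y=f(y)-\nu'$, $y(0)=c_0$, lies in $[1-\nu,1]$ at every large time $T$. Consider
\[
w=y(t)-(M+1)e^t\,|(x-x_0)/R|^q .
\]
We have $\phi(w_x)_x=-Ce^{(p-1)t}R^{-p}$ and $f(w)\ge f(y)-(y-w)$. So $w$ is a subsolution on $[0,T]$ if $R$ is large. Moreover $w\le-M$ for $|x-x_0|=R$. Thus $u(0)\ge c_0$ on $[x_0-R,x_0+R]$ implies $u(x_0,T)\ge1-\nu$. A diagonal argument gives $t_1$ and $r_\e$, and $t_1$ may be chosen to diverge as slowly as we wish.

For the last claim, the solution with datum $\Phi[h]$ equals $\Phi[h]+o(1)$ on $[0,t_1]$, by Corollary \ref{cor:uses}(i). Its distance from $u^\e$ in $L^2(a,b)$ is at most $e^{t_1}\|u_0^\e-\Phi[h]\|_{L^2}$. This tends to zero if $t_1$ diverges slowly enough.
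\end{proof}

If $v\not\equiv-1$, Lemma \ref{lem:gen} implies
\begin{equation}\label{eq:gen}
u(t_1)\ge\Phi[\xi]-o(1),
\end{equation}
where the even gaps of $\xi$ correspond to the components of $\{v=1\}\cap\{\operatorname{dist}(\cdot,Z)>2r_\e\}$. These gaps have length at least $cL$. The points of $Z$ interior to $\{v=1\}$, relative to $[a,b]$, produce extra odd gaps of length $4r_\e/\e$.

\begin{thm}[permanent patterns in the subcritical case $n<p$]\label{thm:sub}
If $1<n<p$ and the data are admissible for $v$, then
\[
\sup_{t\ge t_*}\|u^\e(t)-v\|_{L^1}\xrightarrow[\e\to0]{}0 .
\]
\end{thm}

\begin{proof}
Since $\cP=0$, Corollary \ref{cor:uses}(i) shows that \eqref{eq:gen} persists up to an arbitrary $\e$-dependent time. The same is true of the corresponding upper bound.
\end{proof}

When $n\ge p$, the extra gaps disappear quickly.

\begin{prop}\label{prop:clean}
Let $n\ge p$ and let the data be admissible for $v$. There are $h^\pm\to h$ and a time $t_2$ such that
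\[
\Phi[h^-]-o(1)\le u(t_2)\le\Phi[h^+]+o(1),\qquad\sup_{t_*\le t\le t_2}\|u^\e(t)-v\|_{L^1}\to0 .
\]
Here $\e\log t_2\to0$ if $n=p$, and $t_2=o(\e^{-\beta-1})$ if $n>p$.
\end{prop}

\begin{proof}
Apply Corollary \ref{cor:uses}(iii) to \eqref{eq:gen}, with $S$ the set of extra gaps, $\ell=4r_\e/\e=o(L)$ and $\delta=1/56$. Do the same for $-u$, and put $t_2=t_1+T$. The bounds on $t_2$ hold because $\cT(\ell)=O(e^{\mu\ell})$ if $n=p$ and $\cT(\ell)=O(\ell^{\beta+1})$ if $n>p$.
\end{proof}

\section{The critical case $n=p$: exact exponential lifetime}\label{sec:crit}

Throughout this section $n=p$ and $N\ge1$. Then $g(s)=C_*|1-s^2|$, $\Phi(x)=\tanh(C_*x)$ and $m=\frac43C_*$. In particular
\[
\cT(\ell)\sim\frac m{2K\mu}e^{\mu\ell}=\tau_pe^{\mu\ell}\qquad\text{as }\ell\to\infty .
\]
We start with two lemmas. The first says that a slowly varying solution consists of well separated standing waves.

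\begin{lem}\label{lem:static}
Let $w=w^\e$ be uniformly bounded, $2L$-periodic functions which vanish somewhere and satisfy $\phi(w')\in H^1_{\rm loc}$. Put $D=\|\phi(w')'+f(w)\|_{L^2(0,2L)}$, and assume
\[
D\sqrt L+\min F(w)\le\nu,\qquad\nu\to0 .
\]
Then the zeros of $w$ are simple, at mutual distance at least $c\log(1/\nu)$, and they form a configuration $\xi$ with $w=\Phi[\xi]+o(1)$. The assumption holds for some $\nu\to0$ if $D\le C/L$ and $|w|\ge1/2$ on an interval of length $cL$.
\end{lem}

\begin{proof}
On a unit interval $w'$ is bounded at some point, and $\phi(w')$ varies by at most $C+D$. Hence $|w'|\le C$. The function $Q=F(w)-|w'|^p/q$ satisfies $Q'=-w'(\phi(w')'+f(w))$, so its oscillation is at most $C\nu$. Since $Q\ge0$ at a critical point and $Q\le F(w)$ everywhere, $|Q|\le C\nu$. Therefore $\big||w'|-g(w)\big|\le C\nu^{1/p}$.

Let $x_0$ be a zero, say with $w'(x_0)>0$. As long as $w'>0$, Gronwall's inequality gives $|w-\Phi(x-x_0)|\le C\nu^{1/p}e^{C|x-x_0|}$. Since $g(\Phi(y))\ge ce^{-C|y|}$, we get $w'>0$ and $w=\Phi(x-x_0)+o(1)$ for $|x-x_0|\le c\log(1/\nu)$. On an interval between two such windows, $|w|=1+o(1)$ at the ends and at all critical points, because there $F(w)=Q$. So $|w|=1+o(1)$ throughout.

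For the last assertion, the integral of $f(w)$ over the given interval is $O(1)$. Hence $f(w)=O(1/L)$ at some point of it, and $F(w)\to0$ at that point.
\end{proof}

The second lemma says that closing a gap does not displace the other layers.

\begin{lem}\label{lem:close}
Let $u(0)\ge\Phi[\xi]-o(1)$, where $\xi$ has positive gaps. Let $S$ be a periodic set of odd gaps of common length $\ell\ge cL$, and let all even gaps be longer than $(1+c)\ell$. Let $\xi'$ be $\xi$ with the ends of the gaps in $S$ deleted. Then $u(t)\ge\Phi[\xi']-o(1)$ whenever $t/\cT(\ell)$ lies in a fixed compact subset of $(1,\infty)$.
\end{lem}

\begin{proof}
Apply Corollary \ref{cor:uses}(iii) with $\delta$ small. At the time $T$ obtained there, $u\ge\Phi[\hat\xi]-o(1)$. By Corollary \ref{cor:uses}(i), also $u(T)\ge\Phi[\xi]-o(1)$. Near the ends of an even gap of $\xi'$, up to the midpoints of the adjacent even gaps of $\xi$, we have $\Phi[\xi]=\Phi[\xi']$. On the rest of that gap $\Phi[\hat\xi]=1-o(1)$. On the remaining odd gaps $\Phi[\xi]=\Phi[\xi']$. Hence $u(T)\ge\Phi[\xi']-o(1)$, and this bound persists by Corollary \ref{cor:uses}(i).
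\end{proof}

We can now state the main result.

\begin{thm}[law of motion and exact lifetime in the critical case $n=p$]\label{thm:main}
Let $n=p>1$ and let the data be admissible for $v$.
\begin{itemize}
\item[(i)] For every $\kappa\in(0,\mu d)$,
\begin{equation}\label{eq:persist}
\sup_{t_*\le t\le e^{\kappa/\e}}\|u^\e(t)-v\|_{L^1}\xrightarrow[\e\to0]{}0 .
\end{equation}
Moreover, there are $t_\e\ge0$ and $h^\e\to h$ such that
\begin{equation}\label{eq:prep}
\e\log(1+t_\e)\to0,\qquad\|u^\e(t_\e)-\Phi[h^\e]\|_{L^\infty}\to0 .
\end{equation}
\item[(ii)] Assume that $v$ is not equidistant, and let $t_\e,h^\e$ be any pair satisfying \eqref{eq:prep}. Let $d^\e$ be the smallest gap of $h^\e$, let $h^\e(t)$ solve \eqref{eq:law} with $h^\e(0)=h^\e$, and let $T_\e$ be the first time at which one of its gaps vanishes. Then $ce^{\mu d^\e/\e}\le T_\e\le Ce^{\mu d^\e/\e}$. For every $\delta\in(0,1)$,
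\begin{equation}\label{eq:track}
\sup_{0\le t\le(1-\delta)T_\e}\|u^\e(t_\e+t)-\Phi[h^\e(t)]\|_{L^\infty}\xrightarrow[\e\to0]{}0,
\end{equation}
and for every $r\in(0,d)$,
\begin{equation}\label{eq:exit}
\inf\{t\ge t_*:\|u^\e(t)-v\|_{L^1}\ge r\}=(1+o(1))\,T_\e .
\end{equation}
\item[(iii)] Assume in addition that the smallest gap of $v$ is unique. Let $\hat h^\e$ be $h^\e$ without the one or two points that bound this gap. Then $T_\e\sim\tau_pe^{\mu d^\e/\e}$, and for every $\delta>0$,
\[
\|u^\e((1+\delta)T_\e)-\Phi[\hat h^\e]\|_{L^\infty}\xrightarrow[\e\to0]{}0 .
\]
\end{itemize}
\end{thm}

\begin{proof}
(i) By Corollary \ref{cor:uses}(i), the two bounds of Proposition \ref{prop:clean} persist on $[t_2,e^{\kappa/\e}]$. This proves \eqref{eq:persist}.

By \eqref{eq:diss} there is $t\in[\frac12e^{\kappa/\e},e^{\kappa/\e}]$ with $\|u_t\|^2_{L^2(0,L)}\le CLe^{-\kappa/\e}$. At this time $u\ge1-Ce^{-\kappa/(p\e)}$ at the midpoint of an even gap, and $u$ also takes negative values. So $\min F(u)\le Ce^{-\kappa/\e}$, and Lemma \ref{lem:static} applies with $\nu=e^{-\kappa/(3\e)}$. The zeros of $u(t)$ are thus at mutual distance at least $c\kappa/\e$. They lie within $o(L)$ of the jumps of $v$, so there is exactly one near each jump. Since $\kappa$ is arbitrarily small, a diagonal argument gives \eqref{eq:prep}.

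(ii) \emph{Step 1: the reduced system.} In stretched variables \eqref{eq:law} is \eqref{eq:pert} with $\eta=0$. Let $\xi(t)$ correspond to $h^\e(t)$. Put $V(\xi)=\sum_{j=1}^{2N}\cP(\ell_j)$ and $V_0=V(\xi(0))$. Along any solution, summation by parts gives
\[
\dot V=\frac\mu m\sum_{j=1}^{2N}\big(\cP(\ell_{j+1})-\cP(\ell_j)\big)^2 .
\]
The mean gap is $L/N$, so $\min_j\cP(\ell_j)\le\cP(L/N)$. This is $o(V_0)$, because $v$ is not equidistant. Hence
\begin{equation}\label{eq:V}
cV^2\le\dot V\le CV^2\qquad\text{whenever }V\ge V_0 .
\end{equation}
It follows that $T_\e$ is finite, with $K\le V\le2NK$ at that time. Integration gives
\begin{equation}\label{eq:V2}
c(T_\e-t)\le\frac1{V(\xi(t))}\le C(T_\e-t)+\frac1K .
\end{equation}
At $t=0$ this proves the bounds on $T_\e$.

\emph{Step 2: tracking.} Let $\bar\xi(t)$ be any solution of the reduced system on $[0,T]$ such that $\bar V=V(\bar\xi(0))\to0$, $V(\bar\xi(t))\le C\bar V$ and $T\bar V\le C$. We claim that, for any times $t_0=t_0(\e)$,
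\begin{equation}\label{eq:step}
u(t_0)=\Phi[\bar\xi(0)]+o(1)\quad\Longrightarrow\quad u(t_0+t)=\Phi[\bar\xi(t)]+o(1)\ \text{ on }[0,T].
\end{equation}
Indeed, within distance $1$ of the trajectory the vector field has Lipschitz constant $O(\bar V)$. By Gronwall's inequality, the solution of \eqref{eq:pert} with $\eta=\delta'\bar V$ and the same initial value stays within $O(\delta')$ of $\bar\xi(t)$. Apply Corollary \ref{cor:uses}(ii) to $u$ and $-u$, and let $\delta'\to0$.

By \eqref{eq:V2}, the claim applies to $\xi$ on $[0,(1-\delta)T_\e]$. This proves \eqref{eq:track}. On that interval the points $\xi_j$ move by $O(1)$. Together with \eqref{eq:persist}, this proves the lower bound in \eqref{eq:exit}.

\emph{Step 3: the collision.} Call a time $t\ge1$ \emph{good} if the following conditions hold:
\begin{itemize}
\item \eqref{eq:u} holds at time $t$, and $\|u_t\|_{L^2(0,L)}\le1/L$;
\item the zeros of $u(t)$ form a configuration $\xi^t$ with $2N$ points per period, and $|u(t)-\Phi[\xi^t]|\le1/4$;
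\item $V(\xi^t)\ge V_0$.
\end{itemize}
By \eqref{eq:diss}, every time interval of length $CL^3$ in $[1,\infty)$ contains a time satisfying the first condition. By Lemma \ref{lem:static}, $u(t)=\Phi[\xi^t]+o(1)$ along any choice of good times.

Let $t$ be good, with all gaps of $\xi^t$ at least $\sqrt L$. Solve the reduced system from $\xi^t$ for a time $c_0/V(\xi^t)$, with $c_0$ so small that $V$ at most doubles. By \eqref{eq:V}, on the second half of this interval $V\geq(1+2c_1)V(\xi^t)$, for some fixed $c_1>0$. That half has length at least $ce^{\mu\sqrt L}\gg L^3$. So it contains a time $t'$ with $\|u_t\|_{L^2(0,L)}\le1/L$. By \eqref{eq:step} and Lemma \ref{lem:static}, the zeros of $u(t')$ correspond one to one to the points of the reduced solution, with error $o(1)$. Hence $t'$ is good, and
\begin{equation}\label{eq:iter}
0<t'-t\le\frac{c_0}{V(\xi^t)},\qquad V(\xi^{t'})\ge(1+c_1)V(\xi^t).
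\end{equation}
This holds along every choice $t=t(\e)$. So, for small $\e$, it holds for all such $t$ at once.

Fix a small $\delta>0$. In the same way, \eqref{eq:track} and \eqref{eq:V2} give a good time $t\in t_\e+[(1-2\delta)T_\e,(1-\delta)T_\e]$ with $1/V(\xi^t)\le C\delta T_\e$. Iterate \eqref{eq:iter} from this time and sum the geometric series. We reach a good time, not later than $(1+C\delta)T_\e$, at which some gap is shorter than $\sqrt L$.

Any $L^1$ limit of $u^\e$ at these times is a step function with fewer than $N$ jumps. Such a function differs from $v$ a.e.\ on one of the $N+1$ intervals where $v$ is constant. Its distance from $v$ is therefore at least $d>r$. This proves \eqref{eq:exit}.

(iii) Let $\ell(t)$ be the smallest gap of $\xi(t)$. On $[0,(1-\delta)T_\e]$ the neighboring gaps exceed it by $cL$. So $m\dot\ell=-(2+o(1))\cP(\ell)$, that is, $\frac d{dt}\cT(\ell)=-1+o(1)$. At the end of this interval $\cT(\ell)\le C/V\le C\delta T_\e$, by \eqref{eq:V2}. Since $\delta$ is arbitrary, $T_\e\sim\cT(d^\e/\e)\sim\tau_pe^{\mu d^\e/\e}$.

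By symmetry we may assume that the smallest gap is odd. Since $t_\e=o(T_\e)$, Lemma \ref{lem:close} gives $u((1+\delta)T_\e)\ge\Phi[\hat h^\e]-o(1)$. On the other hand $u(t_\e)\le\Phi[\hat h^\e]+o(1)$. All odd gaps of $\hat h^\e$ exceed $d^\e/\e$ by $cL$, so this upper bound persists, by Corollary \ref{cor:uses}(i) applied to $-u$.
\end{proof}

\begin{rem}
In the notation of \cite{FPS}, $\kappa=Ap/2$ and $\mu=p\lambda_p/2$, and their radius $r$ has supremum $d/2$. So \eqref{eq:persist} enlarges their range $A<\sqrt2\,r\lambda_p$ to $A<2r\lambda_p$, and by \eqref{eq:exit} it fails for $\kappa>\mu d$. Equidistant patterns must be excluded from (ii), because they are limits of stationary solutions \cite[Proposition 2.6]{FPS}.
\end{rem}

\begin{rem}\label{rem:cascade}
Part (iii) can be iterated. The smallest gap of the new pattern exceeds $d$, so the time already elapsed is negligible. As long as the smallest gap is unique at each stage, every collision time is asymptotic to $\tau_pe^{\mu d'/\e}$, where $d'$ is the smallest gap between the surviving points of $h^\e$.

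If several gaps tie, Step 3 still gives a time asymptotic to $T_\e$ at which, along a subsequence, $u^\e$ is admissible for a step function with fewer jumps. The theorem can then be applied again. We do not claim that this new step function is determined by $v$.
\end{rem}

\subsection{The initial positions of the layers}
An error of order $\e$ in $h^\e$ changes the prefactor of the lifetime. For two classes of data we can identify $h^\e$ with the necessary precision. The first class contains the data of \cite{FPS}, and the second gives \eqref{eq:life}.

\begin{prop}\label{prop:pos}
\begin{itemize}
\item[(i)] If $u_0^\e\to v$ in $L^1$ and $E_\e[u_0^\e]\le Nc_p+o(1)$, then \eqref{eq:prep} holds with $t_\e=0$, the points $h_j^\e$ being zeros of $u_0^\e$.
\item[(ii)] Let $u_0^\e=u_0\in C^2([a,b])$ with $|u_0|<1$, and let the zeros of $u_0$ be $h_1,\dots,h_N$, all simple. Then \eqref{eq:prep} holds with $h^\e=h$ and $t_\e=O(|\log\e|)$.
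\end{itemize}
\end{prop}

\begin{proof}
(i) In the middle third of each interval where $v$ is constant, choose a point $x_j$, $0\le j\le N$, with $u_0^\e(x_j)-v(x_j)\to0$. On each $(x_{j-1},x_j)$ the increment of $H(u_0^\e)$ has modulus $c_p+o(1)$. So the energy outside $(x_0,x_N)$ tends to zero, and $u_0^\e=v+o(1)$ there.

Consider an interval $(x_{j-1},x_j)$ on which $v$ increases. Its energy is $c_p+o(1)$. Hence the negative variation of $H(u_0^\e)$ on it tends to zero, and any zero $h_j^\e$ in it tends to $h_j$. Let $w^\e(x)=u_0^\e(h_j^\e+\e x)$. On the stretched interval, the integral of the nonnegative function
\[
|w^\e_x|^p/p+F(w^\e)-g(w^\e)^{p-1}w^\e_x
\]
tends to zero. The $w^\e$ are bounded in $W^{1,p}_{\rm loc}$. By lower semicontinuity, any locally uniform limit $w$ gives equality in Young's inequality, so $w'=g(w)$ and $w(0)=0$. Thus $w=\Phi$. Since the negative variation tends to zero, the convergence is uniform.

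(ii) \emph{Step 1: comparison with the reaction flow.} Let $X(t,s)$ be the flow of $f$ on $(-1,1)$. Choose a piecewise monotone $C^1$ function $z\le u_0$ with $|z|<1$, equal to $u_0$ near each $h_j$, such that $\phi(z')$ is Lipschitz and vanishes at $a$ and $b$. We claim that, for small $\delta$,
\begin{equation}\label{eq:flow}
u^\e\ge X(t,z)-C\delta^p\qquad\text{as long as }\e e^t\le\delta .
\end{equation}
Put $\nu=C_1\delta^p$, with $C_1$ to be chosen. If $p\ge2$, let $\tilde f=f$. If $p<2$, let $\tilde f$ be $f$ with its graph over $[1-\nu,1]$ replaced by the chord. Then $\tilde f\le f$ and $\tilde f'\le1$, and the flow $\tilde X$ of $\tilde f$ differs from $X$ by at most $\nu$. We have $|\tilde X|\le e^t|s|$ and
\[
0\le\tilde X_s=\frac{\tilde f(\tilde X)}{\tilde f(s)}\le e^t,\qquad\frac{\tilde X_{ss}}{\tilde X_s}=\frac{\tilde f'(\tilde X)-\tilde f'(s)}{\tilde f(s)}\quad\text{where }\tilde X_s>0 .
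\]
Let $G=|\tilde f'|$ on a fixed small left neighborhood of $1$ if $p<2$, and let $G=0$ otherwise. For $s$ in the range of $z$ we have $|\tilde f(s)|\ge c|s|\ge ce^{-t}|\tilde X|$. So the last quotient is at least $-Ce^t(1+G(\tilde X))$. Here we used that, for $p<2$ and $\tilde X$ near $-1$, the unbounded term $\tilde f'(\tilde X)/\tilde f(s)$ is positive. Consequently $w=\tilde X(t,z(a+\e x))$ satisfies
\[
\phi(w_x)_x=\e^p\tilde X_s^{p-1}\Big[\phi(z')'+(p-1)|z'|^p\frac{\tilde X_{ss}}{\tilde X_s}\Big]\ge-C(\e e^t)^p\big(1+G(w)\big),
\]
with $C$ independent of $\nu$. Put $Q=C_1(\e e^t)^p\le\nu$. For $p<2$, the function $-\tilde f'(s)$ is comparable to $(1-s+\nu)^{p-2}$ near $1$. So in all cases $f(w-Q)-\tilde f(w)\ge-Q+cQG(w)$. Since $\dot Q=pQ$ and $p>1$, the function $w-Q$ is a subsolution if $C_1$ is large. This proves \eqref{eq:flow}. There is a corresponding upper bound.

\emph{Step 2: the zeros do not move.} Place the origin of the stretched variable at $h_j$, and assume $k=u_0'(h_j)>0$. Consider a window $|x|\le c_0L$ on which $u_0$ is monotone and agrees with the comparison functions of Step 1. Separation of variables shows that $X(t,e^{-t}y)$ converges as $t\to\infty$ to a continuous, odd, nondecreasing function $\Theta(y)$ with limits $\pm1$. At time $t_\delta=\log(\delta/\e)$, Step 1 and monotonicity give
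\begin{equation}\label{eq:Theta}
|u(x,t_\delta)-\Theta(k\delta x)|\le C\delta^p+o(1)\qquad\text{for }|x|\le c_0L .
\end{equation}
By Lemma \ref{lem:gen} and Corollary \ref{cor:uses}(i), $u=v+o(1)$ outside these windows and on their boundaries, for $\frac12|\log\e|\le t\le2|\log\e|$. Apply \eqref{eq:comp} on the window to $u$ and the solution $-u(-x,t)$, and then on its right half to $u$ and $0$. For $t-t_\delta\geq0$ bounded, we find that $|u(0,t)|$ and the negative part of $u$ on $[0,c_0L]$ are at most
\[
C\delta^pe^{t-t_\delta}+o(1)=C\delta^{p-1}\e e^t+o(1).
\]
Since $\delta$ is arbitrary,
\begin{equation}\label{eq:zero}
u(0,t)=o(1),\qquad u\ge-o(1)\ \text{ on }[0,c_0L],\qquad\text{for }t-|\log\e|\text{ bounded}.
\end{equation}

\emph{Step 3: the layer forms.} Fix a small $\eta$. Let $U$ be the profile with $P_+=\eta$ and $P_-=4\eta$, so that $\chi=-\eta/m$. Let $\Psi$ solve $\Psi'=(q(F(\Psi)+\eta))^{1/p}$, $\Psi(0)=0$, until it reaches $1$ at a point $x_\eta$. On $[0,x_\eta]$ it is a concave stationary solution; we extend it by $1$.

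Choose $\delta$ with $C\delta^p<(1-s_+)/2$ and $\delta\|u_0'\|_\infty\le1/x_\eta$. Then choose $R$ with $\Theta(k\delta R)>(1+s_+)/2$. Comparing $u$ with its translates gives $|u_x(t_\delta)|\le\delta\|u_0'\|_\infty$. Together with \eqref{eq:Theta}, \eqref{eq:zero} and $u\le1$, this yields
\[
\max\{U(x-R),0\}-o(1)\le u(x,t_\delta)\le\Psi(x)+o(1)\qquad\text{on }[0,c_0L].
\]
By Lemma \ref{lem:profile}(ii), $\max\{U(x-R+\eta(t-t_\delta)/m),0\}$ is a subsolution. It vanishes at $x=0$ up to time $t'=t_\delta+mR/\eta$. Use \eqref{eq:zero} and \eqref{eq:comp}, on $[0,c_0L]$ for this subsolution and on $[0,x_\eta]$ for $\Psi$. We obtain
\[
U-o(1)\le u(t')\le\Psi+o(1)\qquad\text{on }[0,c_0L].
\]
The left half of the window is symmetric, and the same $\delta$ and $R$ serve for all $j$. As $\eta\to0$, both $U$ and $\Psi$ tend to $\Phi$ uniformly on $[0,\infty)$. A diagonal argument concludes the proof.
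\end{proof}

\begin{rem}
For $\e=0.1$ and $d=1$, the leading term in \eqref{eq:life} is about $2.9\cdot10^4$ when $p=2$ and $3.9\cdot10^8$ when $p=4$. In the simulations of \cite[Section 5]{FPS}, where the two closest layers are at distance $1$, they are reported to have collapsed at $3\cdot10^4$ and $7\cdot10^8$ respectively.
\end{rem}

\subsection{Construction of data with unbounded energy}
The energy bound in Lemma \ref{lem:adm}(i) is the weakest one under which \eqref{eq:persist} can hold. The reason is that many droplets of small total length can merge into a large one.

\begin{prop}\label{prop:cantor}
Let $\kappa>0$ and $M_\e\to\infty$. There are data with $|u_0^\e|\le1$, $u_0^\e\to v$ in $L^1$ and $E_\e[u_0^\e]\le M_\e$ for small $\e$, such that
\[
\liminf_{\e\to0}\ \sup_{0\le t\le e^{\kappa/\e}}\|u^\e(t)-v\|_{L^1}>0 .
\]
\end{prop}

\begin{proof}
Take a compact interval $J_0\subset(a,b)$ in the interior of $\{v=-1\}$, with $|J_0|<\min\{d,\kappa/\mu\}$. Let $J_k$ arise from $J_{k-1}$ by removing the open middle fifth of each component. Then $J_k$ has $2^k$ components of length $(2/5)^k|J_0|$, and the intervals removed last have half this length. Let $\xi^k$ be the configuration of the step function obtained by changing $v$ to $1$ on $J_k$.

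The datum $\Phi[\xi^k]$ has energy at most $(N+2^{k+1})c_p$. Its $L^1$ distance from $v$ tends to $2(4/5)^k|J_0|$ as $\e\to0$. For fixed $k$, apply Lemma \ref{lem:close} $k$ times, passing from $\xi^k$ to $\xi^{k-1}$ and so on. We get $u\ge\Phi[\xi^0]-o(1)$ at a time $O(e^{\mu|J_0|/(5\e)})$. For small $\e$ this time is less than $e^{\kappa/\e}$, and then $\|u^\e-v\|_{L^1}\ge|J_0|$. Now let $k=k(\e)\to\infty$ slowly enough.
\end{proof}

\section{The supercritical or degenerate case $n>p$: algebraic law of motion}\label{sec:deg}

Let $n>p$, so that $\beta>1$. In the time variable $\tau=\e^{\beta+1}t$, the law \eqref{eq:law} becomes independent of $\e$:
\begin{equation}\label{eq:limit}
m\,\frac{dh_j}{d\tau}=K\big(d_j^{-\beta}-d_{j-1}^{-\beta}\big),\qquad j=1,\dots,N .
\end{equation}
We first show that its solutions can be continued through collisions.

\begin{lem}\label{lem:ode}
Equidistant patterns are equilibria of \eqref{eq:limit}. Every other solution converges, at a finite time $\tau_1$, to a limit in which at least one gap vanishes.
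\end{lem}

\begin{proof}
The system reads $h'=\nabla V(h)$, where
\[
V=\frac K{m(\beta-1)}\Big(\tfrac12d_0^{1-\beta}+\sum_{j=1}^{N-1}d_j^{1-\beta}+\tfrac12d_N^{1-\beta}\Big).
\]
This function is strictly convex, and its only critical point is the equidistant pattern. For any other initial value,
\[
|\nabla V|\ge cV^{\beta/(\beta-1)}\qquad\text{on }\{V\ge V(h(0))\}.
\]
Where the gaps are bounded below, this follows from compactness. Where one gap is small, it holds because another gap is at least $(b-a)/N$. Hence $V'\ge cV^{2\beta/(\beta-1)}$, and $V$ blows up in finite time. The trajectory has finite length $\int dV/|\nabla V|$, so it converges.
\end{proof}

Let $v(\tau)$ be the step function with jumps $h_j(\tau)$ and $v(0)=v$. At $\tau_1$ we take its $L^1$ limit, which has fewer jumps, and restart \eqref{eq:limit}. After at most $N$ collisions the pattern is constant or equidistant, and it no longer changes. This defines a continuous curve $v:[0,\infty)\to L^1(a,b)$.

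\begin{thm}[law of motion through collisions in the degenerate case $n>p$]\label{thm:deg}
Let $n>p>1$ and let the data be admissible for $v$. Then, for every $\bar\tau<\infty$,
\[
\sup_{t_*\le t\le\bar\tau\e^{-\beta-1}}\|u^\e(t)-v(\e^{\beta+1}t)\|_{L^1}\xrightarrow[\e\to0]{}0 .
\]
If $v(\tau)$ is eventually equal to $1$ or to $-1$, one may take $\bar\tau=\infty$.
\end{thm}

\begin{proof}
We argue by induction on $N$. If $N=0$, Proposition \ref{prop:clean} gives $u(t_2)=v+o(1)$, and this persists for all times by comparison with constants.

Let $N\ge1$, with $\tau_1=\infty$ if $v$ is equidistant, and suppose first that $\bar\tau<\tau_1$. Starting at time $t_2$, apply Corollary \ref{cor:uses}(ii) with $\eta=\delta\e^\beta$ and the configuration $h^-$. In the variables $(h,\tau)$, the system \eqref{eq:pert} is \eqref{eq:limit} with $\pm6\delta$ added to the right-hand sides. For small $\delta$ its solution stays within $C\delta+o(1)$ of $h(\tau)$ on $[0,\bar\tau]$. In particular $\cP(\ell_j)\le C\eta/\delta$, as required. The same argument for $-u$ gives an upper bound.

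Let $\delta\to0$ and recall that $\e^{\beta+1}t_2\to0$. We obtain the assertion for $\bar\tau<\tau_1$. We also obtain that $u^\e(\e^{-\beta-1}\bar\tau)\to v(\bar\tau)$ locally uniformly away from the points $h_j(\bar\tau)$.

If $\tau_1<\infty$, a diagonal argument gives $\tau_\e\to\tau_1$ with two properties. First, the assertion holds up to time $\e^{-\beta-1}\tau_\e$. Second, at that time $u^\e$ converges to $v(\tau_1)$ in $L^1$ and locally uniformly outside $Z=\{h_1(\tau_1),\dots,h_N(\tau_1)\}$. These functions are therefore admissible data for $v(\tau_1)$, with $t_*=0$. The induction hypothesis applies to them, and the uniform continuity of $v(\tau)$ absorbs the shift $\tau_1-\tau_\e$.
\end{proof}

\begin{rem}
If $v$ is not equidistant, then $v(\tau)\ne v$ for every $\tau>0$. Hence $\sup_{t_*\le t\le T}\|u^\e(t)-v\|_{L^1}\to0$ if and only if $T=o(\e^{-\beta-1})$. This identifies the exact time scale for the slow motion established in \cite[Theorem 4.3]{FPS}.
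\end{rem}

\end{document}
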